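\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multiple Access Channels with Cooperation and Non-Causal Partial Cribbing:\\ Capacity Region and Strong Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the multiple access channel (MAC) whose encoders exchange messages over rate-limited links and also observe deterministic functions of each other's channel inputs. Kopetz, Permuter and Shamai studied strictly causal and causal observation and left the non-causal case open. We allow each encoder an arbitrary delay or look-ahead, and give a single-letter capacity region that depends on the timing only through which encoders see the current symbol. In particular, non-causal partial cribbing has the same capacity region as causal partial cribbing. The formula holds unless one encoder is delayed and the other looks ahead by at least that delay. For every timing of this last kind, we show that it fails on some channel. Wherever the formula holds, we also prove an exponential strong converse and show that, for any fixed error probability, the best rates at blocklength $n$ are within $O(1/\sqrt n)$ of the capacity region. The converse applies a wringing step before each channel use. The achievability proof uses a tree code in place of block Markov coding.
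\end{abstract}

\section{Introduction}\label{sec:intro}
Two basic models of encoder cooperation in the MAC go back to Willems. In the first, the encoders confer over rate-limited links \cite{willems}. In the second, called cribbing, an encoder observes the other's channel input \cite{wvdm}. Asnani and Permuter \cite{ap} introduced partial cribbing, in which only a deterministic function of that input is observed. Kopetz, Permuter and Shamai \cite{kps} combined partial cribbing with cooperation links. Their main theorem concerns vanishing error probability and two timings: both encoders crib with unit delay, or one of them cribs without delay. Both \cite{ap} and \cite{kps} list non-causal partial cribbing as an open problem.

Non-causal cribbing has been solved when it is perfect \cite{wvdm}, and when the cribbing encoder has no private message \cite{apw}. The latter setting is close to the relay channel with look-ahead \cite{ehm,wn}. Later work on partial cribbing added channel states but kept the cribbing causal or strictly causal \cite{kop,gpso}. Look-ahead is known to be useless for channel states that the receiver also observes \cite{lnw}. A cribbed signal is different, since it is chosen by an encoder and is hidden from the receiver.

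For the MAC without cooperation, the strong converse is due to Dueck \cite{dueck} and Ahlswede \cite{ahlswede}. Kosut \cite{kosut} reduced its remainder to $O(1/\sqrt n)$; see \cite{tan,wsr} for recent second-order results. Those arguments start from independent codewords, which cribbing encoders do not have. The strong converses of \cite{ft} concern networks whose cut-set bound is tight.

We strengthen the main theorem of \cite{kps} in two ways. First, we allow arbitrary delays and look-aheads, give one capacity formula, and determine exactly the timings for which it holds on all channels. This settles the non-causal problem and also covers the case in which both encoders crib non-causally. Second, we prove explicit inner and outer bounds for every blocklength and error probability. They give an exponential strong converse and a gap to capacity of order $1/\sqrt n$. To our knowledge these bounds are new even for the two timings of \cite{kps}.

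The converse uses the change of measure of Tyagi and Watanabe \cite{tw} and the dependence-balance idea of Hekstra and Willems \cite{hw}. Its wringing lemma is an entropic relative of the one in \cite{kosut}, proved through the link between convex envelopes and maximal correlation found in \cite{agkn}. This form can be applied $n$ times at a total cost that does not grow with $n$. The achievability proof uses Shannon strategies, as in \cite{wvdm}, and the functional representation lemma \cite{egk}. As in cooperative binning \cite{kop}, the common codeword is selected by the cribbed signal rather than by a decoded message. We make this selection at every symbol, which avoids the rate loss of block Markov coding.

Section \ref{sec:main} defines the model, states the results and proves the coding theorems. Section \ref{sec:loop} treats the timings for which the formula fails. Section \ref{sec:conc} lists the questions that remain, and the appendices prove the lemmas.

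\section{The MAC with Cooperation and Partial Cribbing with Look-Ahead}\label{sec:main}
\subsection{Definitions and Main Results}
The channel $W(y|x_1,x_2)$ is memoryless and has finite alphabets. Let $\kappa=|\mathcal X_1||\mathcal X_2|$. Rates are in nats, and $[a]^+=\max\{a,0\}$. The cribbed signals are $Z_{l,i}=g_l(X_{l,i})$ for $l=1,2$. The messages $M_l$ are independent and uniform on $\{1,\dots,N_l\}$. We write $M=(M_1,M_2)$, $X=(X_1,X_2)$ and $Z=(Z_1,Z_2)$, and $X_i$, $Z_i$ for the corresponding pairs at a generic time $i$.

Encoder $l$ has look-ahead $d_l\in\mathbb Z\cup\{\infty\}$, where a negative value is a delay. The sequence $z^j$ is empty for $j\le0$ and equals $z^n$ for $j\ge n$.

\begin{definition}\label{def:code}
An $(N_1,N_2,n)$ \emph{code} consists of cooperation messages $M_{12}=f_{12}(M_1)$ and $M_{21}=f_{21}(M_2)$, taking at most $e^{nC_{12}}$ and $e^{nC_{21}}$ values, encoding functions
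\begin{equation}\label{eq:enc}
X_{1,i}=f_{1,i}(M_1,M_{21},Z_2^{i+d_1}),\qquad
X_{2,i}=f_{2,i}(M_2,M_{12},Z_1^{i+d_2}),
\end{equation}
and a decoder that maps $Y^n$ to an estimate of $M$. For every message pair, the equations (\ref{eq:enc}), $1\le i\le n$, must have exactly one solution. The average probability of error is denoted by $P_e$.
\end{definition}

The requirement of a unique solution is automatic if $d_1+d_2<0$ or if some $g_l$ is constant, since (\ref{eq:enc}) can then be solved recursively. We consider three cases:
\begin{itemize}
\item Case A: $d_1<0$ and $d_2<0$.
\item Case B: $d_1<0\le d_2$ and $d_1+d_2<0$, or the same with the encoders exchanged.
\item Case C: $d_1\ge0$ and $d_2\ge0$.
\end{itemize}
The timings in \cite{kps} are $(d_1,d_2)=(-1,-1)$ and $(-1,0)$. Case C arises, for instance, when an encoder first fixes $Z_{l,i}$ and chooses $X_{l,i}\in g_l^{-1}(Z_{l,i})$ after hearing the other encoder. The codes we construct for Case C are of this kind, while the converse applies to every code of Definition \ref{def:code}.

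For $0\le\epsilon<1$, the \emph{$\epsilon$-capacity region} is the closure of the set of pairs $(R_1,R_2)\in\mathbb R_+^2$ for which some sequence of codes has $\liminf\frac1n\ln N_l\ge R_l$ and $\limsup P_e\le\epsilon$. The capacity region corresponds to $\epsilon=0$.

Let $V=(V_1,V_2)$ be the part of $Z$ that is seen without delay:
\[
V_1=\begin{cases}Z_1,&d_2\ge0,\\ \text{constant},&d_2<0,\end{cases}
\qquad
V_2=\begin{cases}Z_2,&d_1\ge0,\\ \text{constant},&d_1<0.\end{cases}
\]
Define the following subset of $\mathbb R_+^2$:
\begin{equation}\label{eq:region}
\mathcal R=\left\{\begin{array}{c}
R_1\le H(V_1)+I(X_1;Z_1,Y|X_2,U)+C_{12},\\
R_2\le H(V_2)+I(X_2;Z_2,Y|X_1,U)+C_{21},\\
R_1+R_2\le H(V_1,V_2)+I(X_1,X_2;Z_1,Z_2,Y|U)+C_{12}+C_{21},\\
R_1+R_2\le I(X_1,X_2;Y),\text{ for some}\\
P(u)P(x_1|u)P(x_2|u)W(y|x_1,x_2)\text{ with }H(V_1,V_2|U)=0
\end{array}\right\}.
\end{equation}
By Carath\'eodory's theorem, reweighting at most $\kappa+3$ of the values of $U$ preserves $P(x_1,x_2)$ and the three conditional mutual informations. Hence $|\mathcal U|\le\kappa+3$ suffices, and $\mathcal R$ is compact.

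\begin{theorem}\label{thm:cap}\emph{(Capacity Region and Strong Converse)}
In Cases A, B and C, the $\epsilon$-capacity region equals $\mathcal R$ for every $0\le\epsilon<1$.
\end{theorem}

\begin{theorem}\label{thm:fbl}\emph{(Bounds at Every Blocklength)}
\begin{enumerate}
\item[(i)] In Cases A, B and C, if an $(N_1,N_2,n)$ code has $1-P_e\ge e^{-c}$ with $c>0$, then
\[
\Big(\big[\tfrac1n\ln N_1-\Delta\big]^+,\ \big[\tfrac1n\ln N_2-\Delta\big]^+\Big)\in\mathcal R,
\qquad \Delta=7\kappa\Big(\sqrt{\frac cn}+\frac cn\Big).
\]
\item[(ii)] Let $(d_1,d_2)$ be arbitrary and put $d=\max\{1,-d_1,-d_2\}$. For every $(R_1,R_2)\in\mathcal R$, $n\ge1$ and $c\ge1$, there is an $(N_1,N_2,n)$ code with $P_e\le e^{-c}$ and
\[
\tfrac1n\ln N_l\ge R_l-\Delta'\quad(l=1,2),\qquad
\Delta'=20\kappa\Big(\sqrt{\frac cn}+\frac{c+d}n\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:loop}\emph{(The Range of Timings Is Exact)}
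For every $(d_1,d_2)$ outside Cases A, B and C, there is a channel with cribbing functions $g_1,g_2$ whose capacity region is strictly larger than $\mathcal R$.
\end{theorem}

Theorem \ref{thm:cap} follows from Theorem \ref{thm:fbl} by taking $c$ fixed in (i) and $c=\sqrt n$ in (ii). Part (i) also gives an exponential strong converse. If the rates of a code, lowered by $\eta>0$ and truncated at zero, are still outside $\mathcal R$, then
\[
1-P_e\le\exp\Big(-n\min\Big\{\frac{\eta}{14\kappa},\Big(\frac{\eta}{14\kappa}\Big)^2\Big\}\Big).
\]
For fixed $\epsilon\in(0,1)$, the two parts place the best rates within $O(1/\sqrt n)$ of $\mathcal R$. This order cannot be improved in either part, even for $|\mathcal X_2|=1$, by Strassen's expansion for point-to-point channels \cite{strassen}. We now look at three special cases.

\textit{Case 1: One-sided non-causal cribbing.} Let $g_2$ be constant. Then $d_1$ is irrelevant, and we may take $d_1=0$. For every $d_2\in\{0,1,\dots,\infty\}$ the capacity region is
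\[
\left\{\begin{array}{c}
R_1\le H(Z_1)+I(X_1;Y|X_2,U)+C_{12},\\
R_2\le I(X_2;Y|X_1,U)+C_{21},\\
R_1+R_2\le H(Z_1)+I(X_1,X_2;Y|U)+C_{12}+C_{21},\\
R_1+R_2\le I(X_1,X_2;Y),\text{ for some}\\
P(u)P(x_1|u)P(x_2|u)W(y|x_1,x_2)\text{ with }H(Z_1|U)=0
\end{array}\right\}.
\]
The value $d_2=\infty$ is the non-causal problem of \cite{ap,kps}. Thus knowing all of $Z_1^n$ in advance is worth no more than knowing $Z_1^i$ at time $i$.

\textit{Case 2: Strictly causal cribbing.} In Case A, $V$ is constant and $I(X_1;Z_1,Y|X_2,U)=H(Z_1|U)+I(X_1;Y|X_2,Z_1,U)$, with similar identities for the other terms. Hence $\mathcal R$ is the region $\mathcal R^A$ of \cite{kps}.

\textit{Case 3: Mixed causal and strictly causal cribbing.} For $(d_1,d_2)=(-1,0)$, the bound on $R_2$ printed in \cite[Theorem 1]{kps} contains $H(Z_2|U)$. That term should be $H(Z_2|U,Z_1)$, as it is in \cite{kop}. To see that the difference matters, take binary inputs, $Z_l=X_l$ and $C_{12}=C_{21}=0$. Let $Y=X_1$ if $X_1=X_2$, and let $Y$ be a fair bit otherwise. With $U$ constant and $X_1=X_2$ uniform, the printed region contains $(0,\ln2)$. In (\ref{eq:region}), however, a sum rate of $\ln 2$ forces $X_1=X_2$. Then $X_2$ is a function of $U$, and so $R_2=0$. The pair $(0,\ln2)$ does belong to $\mathcal R$ in Case C, with $U=X_1=X_2$.

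\subsection{Proof of Theorem \ref{thm:fbl}}
\subsubsection{Converse}
We use three lemmas, which are proved in Appendix \ref{app:conv}. A \emph{rectangle} is a product of two sets. In the first two lemmas, $(M_1,M_2)$ has an arbitrary distribution on a finite product set.

\begin{lemma}\label{lem:rect}
If every level set of a function $K=K(M_1,M_2)$ is a rectangle, then $I(M_1;M_2|K)\le I(M_1;M_2)$.
\end{lemma}

\begin{lemma}\label{lem:wring}
For every $\delta>0$ there is a finite random variable $T$, jointly distributed with $M$, such that
\[
I(M_1;M_2|T)+\delta I(M;T)\le I(M_1;M_2)
\]
and such that, conditionally on each value of $T$, all real functions $\phi,\psi$ satisfy
\[
|\mathrm{Cov}(\phi(M_1),\psi(M_2))|\le\delta\sqrt{\mathrm{Var}\,\phi(M_1)\,\mathrm{Var}\,\psi(M_2)}.
\]
\end{lemma}

\begin{lemma}\label{lem:single}
Let $0<\delta\le1/4$, and let $P(u,x_1,x_2)$ satisfy
\begin{equation}\label{eq:near}
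|P(x_1,x_2|u)-P(x_1|u)P(x_2|u)|\le\delta\sqrt{P(x_1|u)P(x_2|u)}.
\end{equation}
Put $P'=P(u)P(x_1|u)P(x_2|u)W(y|x_1,x_2)$, and mark information measures under $P'$ by a prime. Let $\Gamma$ be one of $(U,Z,X_2)$, $(U,Z,X_1)$, $(U,Z)$ or a constant, and let $\ell(y)=\ln\frac{W(y|X)}{P'(y|\Gamma)}$. Then
\[
\E_P\Big[\frac1\delta\ln\sum_yW(y|X)e^{\delta\ell(y)}\Big]\le I'(X;Y|\Gamma)+6\kappa\delta,
\]
where the sum is over the $y$ with $W(y|X)>0$.
\end{lemma}

Fix a code with $1-P_e\ge e^{-c}$ and put $\delta=\min\{1/4,\sqrt{c/n}\}$. In Case B we may assume by symmetry that $d_1<0\le d_2$.

\textit{Change of measure:} Let $\tilde P$ be the law of $(M,Y^n)$ conditioned on correct decoding. All unprimed quantities in the converse are computed under $\tilde P$. In particular, $M$ is a function of $Y^n$. The divergence of $\tilde P$ from the original law is $-\ln(1-P_e)\le c$. By the chain rule it equals $c_1+c_2$, where
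\[
c_1=\ln(N_1N_2)-H(M)\ge0,\qquad
c_2=\E\ln\frac{\tilde P(Y^n|M)}{\prod_iW(Y_i|X_i)}\ge0.
\]
Since $H(M_l)\le\ln N_l$, we have
\begin{equation}\label{eq:msg}
H(M_1|M_2)\ge\ln N_1-c_1,\qquad H(M_2|M_1)\ge\ln N_2-c_1,\qquad I(M_1;M_2)\le c_1.
\end{equation}

\textit{The shared information:} For $1\le i\le n+1$, define
\[
K_i=\begin{cases}
(M_{12},M_{21},Z_1^{i-1},Z_2^{i-1})&\text{in Case A},\\
(M_{12},M_{21},Z_1^{i+d_2},Z_2^{i-1})&\text{in Case B},\\
(M_{12},M_{21},Z_1^{n},Z_2^{n})&\text{in Case C}.
\end{cases}
\]
As functions of the message pair, these variables have three properties.
\begin{itemize}
\item[(P1)] For $i\le n$, $K_{i+1}$ determines $K_i$, and $K_i$ determines $(V_{1,i},V_{2,i})$. Moreover, $X_{l,i}$ is a function of $(M_l,K_i)$.
\item[(P2)] Each symbol in $K_i$ that is produced by Encoder $l$ is a function of $M_l$ and of the other encoder's symbols in $K_i$.
\item[(P3)] Every level set of $K_i$ is a rectangle.
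\end{itemize}
The first two follow from (\ref{eq:enc}). In Case B, note that $Z_{1,j}$ with $j\le i+d_2$ depends on $Z_2$ only up to time $i+d_2+d_1\le i-1$.

For (P3), observe that by (P2) the equations that define the symbols of $K_i$ form a closed system. It has a unique solution, by recursion in Cases A and B and by Definition \ref{def:code} in Case C. So $K_i=k$ holds if and only if $k$ solves this system. For fixed $k$, the equations of Encoder 1 involve only $m_1$, and those of Encoder 2 involve only $m_2$.

\textit{Wringing:} For $i=1,\dots,n$ in turn, apply Lemma \ref{lem:wring} to the conditional law of $M$ given each value of $(K_i,T^{i-1})$. This defines $T_i$, which we generate independently of $Y^n$ given $(M,T^{i-1})$. Put $U_i=(K_i,T^i)$, and let $U_0$ be constant. Then
\begin{align*}
I(M_1;M_2|U_i)+\delta I(M;T_i|K_i,T^{i-1})
&\stackrel{(a)}\le I(M_1;M_2|K_i,U_{i-1})\\
&\stackrel{(b)}\le I(M_1;M_2|U_{i-1}),
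\end{align*}
where (a) is Lemma \ref{lem:wring} together with (P1), and (b) is Lemma \ref{lem:rect} together with (P3). Summing over $i$ and using (\ref{eq:msg}) gives
\begin{equation}\label{eq:cost}
\sum_{i=1}^nI(M;T_i|K_i,T^{i-1})\le c_1/\delta.
\end{equation}

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $U=(Q,U_Q)$ and $X=X_Q$, and let $P$ be their joint law. Given $U_i$, the input $X_{l,i}$ is a function of $M_l$. So Lemma \ref{lem:wring}, applied to indicator functions, yields (\ref{eq:near}).

Define $P'$ as in Lemma \ref{lem:single}. Each pair $(U,X_l)$ has the same law under $P$ and $P'$. By (P1), $V$ is therefore the same function of $U$ under both. Hence $P'$ is admissible in (\ref{eq:region}).

\textit{Bounding the shared information:} Let $F=(K_{n+1},T^n)$. Then
\begin{align}
I(M_1;F|M_2)
&\stackrel{(a)}=\sum_{i=1}^nI(M_1;T_i|M_2,K_i,T^{i-1})+H(K_1|M_2)+\sum_{i=1}^nH(K_{i+1}|M_2,U_i)\notag\\
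&\stackrel{(b)}\le c_1/\delta+nC_{12}+\sum_{i=1}^n\big[H(V_{1,i})+H(Z_{1,i}|U_i)\big]\notag\\
&\stackrel{(c)}\le c_1/\delta+n\big[C_{12}+H'(V_1)+H'(Z_1|U)\big].\label{eq:F1}
\end{align}
Here (a) is the chain rule in the order $K_1,T_1,K_2,\dots,T_n,K_{n+1}$, and (c) follows from the concavity of entropy.

In (b), the first sum is bounded by (\ref{eq:cost}). By (P2), only the symbols of Encoder 1 contribute to the other terms, each at the step where it first appears. The message $M_{12}$ contributes at most $nC_{12}$. If $d_2\ge0$, then $Z_{1,i}=V_{1,i}$ contributes at most $H(V_{1,i})$. If $d_2<0$, then $Z_{1,i}$ first appears in $K_{i+1}$ and contributes at most $H(Z_{1,i}|U_i)$.

The same argument gives
\begin{align}
I(M_2;F|M_1)&\le c_1/\delta+n\big[C_{21}+H'(V_2)+H'(Z_2|U)\big],\label{eq:F2}\\
I(M;F)&\le c_1/\delta+n\big[C_{12}+C_{21}+H'(V_1,V_2)+H'(Z_1|U)+H'(Z_2|U)\big].\label{eq:F3}
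\end{align}
For (\ref{eq:F3}) in Case C, all symbols appear in $K_1$, and we use $H(Z_1^n,Z_2^n)\le\sum_iH(Z_{1,i},Z_{2,i})$.

\textit{Bounding the channel terms:} Let $(\Lambda,\Gamma)$ be one of the four pairs
\[
\big((M_2,F),(U,Z,X_2)\big),\quad\big((M_1,F),(U,Z,X_1)\big),\quad\big(F,(U,Z)\big),\quad(\text{constant},\text{constant}).
\]
Let $\Gamma_i$ and $\ell_i$ be the values of $\Gamma$ and $\ell$ when $Q=i$. By (P1), $\Gamma_i$ is a function of $\Lambda$. Therefore
\begin{align}
H(M|\Lambda)&\stackrel{(a)}=I(M;Y^n|\Lambda)\notag\\
&\stackrel{(b)}\le\E\ln\frac{\tilde P(Y^n|M)}{\prod_iP'(Y_i|\Gamma_i)}
=c_2+\E\sum_{i=1}^n\ell_i(Y_i)\notag\\
&\stackrel{(c)}\le c_2+\frac{c_2}\delta+\sum_{i=1}^n\E\Big[\frac1\delta\ln\sum_yW(y|X_i)e^{\delta\ell_i(y)}\Big]\notag\\
&\stackrel{(d)}\le c_2+\frac{c_2}\delta+nI'(X;Y|\Gamma)+6\kappa\delta n.\label{eq:chan}
\end{align}
Step (a) holds because $Y^n$ determines $M$. Step (b) uses the Markov chain $\Lambda-M-Y^n$ and the nonnegativity of divergence. Step (c) is the inequality $\E_\pi f\le D(\pi\|\pi_0)+\ln\E_{\pi_0}e^f$, applied conditionally on $(M,F)$ with $\pi=\tilde P(\cdot|M)$, $\pi_0=\prod_iW(\cdot|X_i)$ and $f=\delta\sum_i\ell_i$. Step (d) is Lemma \ref{lem:single}.

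\textit{Combining the bounds:} We have $H(M_1|M_2)=I(M_1;F|M_2)+H(M|M_2,F)$. Since $X_1$ and $X_2$ are independent given $U$ under $P'$, we also have
\[
H'(Z_1|U)+I'(X;Y|U,Z,X_2)=I'(X_1;Z_1,Y|X_2,U).
\]
So (\ref{eq:msg}), (\ref{eq:F1}) and (\ref{eq:chan}) give
\[
\frac1n\ln N_1\le H'(V_1)+I'(X_1;Z_1,Y|X_2,U)+C_{12}+\frac cn\Big(1+\frac1\delta\Big)+6\kappa\delta.
\]
By the choice of $\delta$, the last two terms add up to at most $\Delta$.

The bound for $N_2$ follows in the same way from (\ref{eq:F2}). The first sum-rate bound follows from $H(M)=I(M;F)+H(M|F)$, (\ref{eq:F3}) and (\ref{eq:chan}). The second follows from (\ref{eq:chan}) with $\Lambda$ constant. Thus the rates of the code satisfy all four inequalities of (\ref{eq:region}) under $P'$, up to an additive $\Delta$. Lowering each rate by $\Delta$ and truncating at zero gives a point of $\mathcal R$.\hfill$\blacksquare$

\subsubsection{Achievability}
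Fix a distribution that is admissible in (\ref{eq:region}) and a pair $(R_1,R_2)$ satisfying the four inequalities. Denote the three conditional mutual informations in (\ref{eq:region}) by $J_1,J_2,J_3$, in order. The conditional independence of the inputs gives $J_3\le J_1+J_2$.

\emph{\underline{Coding Scheme:}} We first describe one channel use. Let $\mathcal V$ be the support of $V$. The encoders share a variable
\[
\Omega=\big(\Theta,(U(v))_{v\in\mathcal V}\big)
\]
with independent components. Here $U(v)\sim P(u|v)$, and $\Theta\in\{1,2\}$ equals $1$ with probability $\theta$. Encoder $\Theta$ is the \emph{leader}, and the other is the \emph{follower}. Given $\Omega$, the encoders independently draw strategies
\[
S_l=\big(\sigma_l,(X_l(v))_{v\in\mathcal V}\big)
\]
with independent components, where $X_l(v)\sim P(x_l|U(v))$. If Encoder 1 leads, then $\sigma_1$ is a value drawn from $P(v_1)$, $\sigma_2$ is a table with independent entries $\sigma_2(v_1)\sim P(v_2|v_1)$, and $V=(\sigma_1,\sigma_2(\sigma_1))$. If Encoder 2 leads, the roles are exchanged. Finally, $U=U(V)$ and $X_l=X_l(V)$. Then $(U,X_1,X_2)$ has the given distribution, and $V$ is independent of $\Omega$.

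This rule respects the timing. Since $V$ is a function of $U$, sending the letter $X_l(v)$ produces $V_l=v_l$. Each encoder sees the other's component of $V$ at the current time, so it can find $V$ and send $X_l(V)$. It remains to define the encoders on observations that cannot occur under the rule. On such an observation the follower sends any letter, and the leader sends any letter that produces its own value $\sigma_\Theta$. The leader's component of $V$ then never depends on its observation, so the equations for the channel use have exactly one solution.

Define the information densities
\[
j_1=\ln\frac{W(Y|X)}{P(Z,Y|\Omega,S_2)},\quad
j_2=\ln\frac{W(Y|X)}{P(Z,Y|\Omega,S_1)},\quad
j_3=\ln\frac{W(Y|X)}{P(Z,Y|\Omega)},\quad
j_4=\ln\frac{W(Y|X)}{P(Y)}.
\]
We regard them as functions of $(\Omega,S_1,S_2,Y)$, equal to $-\infty$ where $W(Y|X)=0$. Let $\mu_k=\E j_k$. Given $(V,\Omega,S_2)$, the letter $X_2$ is known and $X_1\sim P(x_1|U)$. Hence
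\[
\mu_1=I(S_1;Z,Y|\Omega,S_2)=H(V|\Omega,S_2)+J_1=a+J_1,
\qquad a=\theta H(V_1)+(1-\theta)H(V_1|V_2).
\]
Similarly, $\mu_2=H(V)-a+J_2$, $\mu_3=H(V)+J_3$ and $\mu_4=I(X;Y)$.

Put $r_1=R_1-C_{12}$, $r_2=R_2-C_{21}$, $r_3=r_1+r_2$ and $r_4=R_1+R_2$. Since $r_1-J_1\le H(V_1)$, we can choose $\theta$ so that
\[
a=\max\{r_1-J_1,\ H(V_1|V_2)\}.
\]
Then $H(V)-a=\min\{H(V)-r_1+J_1,\,H(V_2)\}\ge r_2-J_2$, by the second and third inequalities of (\ref{eq:region}) and $J_3\le J_1+J_2$. Consequently
\begin{equation}\label{eq:nu}
r_k\le\nu_k:=\min\{\mu_k,\mu_4\}\le\ln\kappa,\qquad k=1,\dots,4.
\end{equation}

The following lemma is proved in Appendix \ref{app:ach}.
\begin{lemma}\label{lem:mgf}
For $0<\lambda\le1/2$ and $k=1,\dots,4$, we have $\ln\E e^{\lambda(\mu_k-j_k)}\le2\kappa\lambda^2$.
\end{lemma}

\emph{\underline{Code Design:}} Let $N_l=\lceil e^{n(R_l-\Delta')}\rceil$. Let $M_{12}$ be the residue of $M_1$ modulo $\lfloor e^{nC_{12}}\rfloor$, and define $M_{21}$ likewise. The \emph{history} at time $i$ is
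\[
h_i=(M_{12},M_{21},Z_1^{i-d},Z_2^{i-d}),
\]
which both encoders know. Independently for every $i$ and every value $h$ of the history, draw a copy $\Omega_i(h)$ of $\Omega$. Given $\Omega_i(h)$, draw independent strategies $S_{l,i}(m_l,h)$ for all $l$ and $m_l$.

\emph{\underline{Encoding:}} At time $i$ the encoders apply the rule above to $\Omega_i(h_i)$, $S_{1,i}(M_1,h_i)$ and $S_{2,i}(M_2,h_i)$. By induction on $i$, the equations (\ref{eq:enc}) have a unique solution. Thus each message pair $m$ determines a path through the codebook.

\emph{\underline{Decoding at the receiver:}} Let $j_{k,i}(m)$ be $j_k$ evaluated at $Y_i$ and the time-$i$ entries of the path of $m$. Put
\[
c'=c+\ln8,\quad\lambda=\min\{1/2,\sqrt{c'/n}\},\quad t=2\kappa n\lambda+c'/\lambda,\quad\gamma_k=n\nu_k-d\ln\kappa-2t.
\]
A pair $m$ \emph{passes} if $\sum_{i=1}^nj_{4,i}(m)\ge\gamma_4$ and
\begin{equation}\label{eq:test}
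\sum_{i\le\tau}j_{k,i}(m)+\sum_{i>\tau+d}j_{4,i}(m)\ge\gamma_k
\qquad\text{for all }k\in\{1,2,3\}\text{ and }0\le\tau\le n.
\end{equation}
The receiver outputs the passing pair if there is exactly one, and an arbitrary pair otherwise.

\emph{\underline{Error Analysis:}} Let $m$ be the transmitted pair. Fresh codebook entries are used at each time, so the entries along its path, together with the outputs, are i.i.d. By (\ref{eq:nu}), the left side of (\ref{eq:test}) has mean at least $(n-d)\nu_k\ge\gamma_k+2t$. Hence $m$ can fail only if an initial partial sum of $j_1$, $j_2$ or $j_3$, or a terminal partial sum of $j_4$, falls more than $t$ below its mean. Lemma \ref{lem:mgf} and the maximal inequality for nonnegative supermartingales bound the probability of this by
\begin{equation}\label{eq:true}
4\exp(2\kappa n\lambda^2-\lambda t)=e^{-c}/2.
\end{equation}

A wrong pair $m'$ is of \emph{type} 4 if its cooperation messages differ from those of $m$. Otherwise it is of type 1, 2 or 3 according as it differs from $m$ in the first message only, the second only, or both. We have $\lfloor e^{nC}\rfloor\ge e^{nC}/2$ for $C\ge0$, and $N_l\le2e^{nR_l}$. Moreover, $N_l\le2e^{n(R_l-\Delta')}$ whenever $N_l\ge2$. So the number of pairs of type $k$ is at most $16e^{n(r_k-\Delta')}$.

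Fix $m'$ of type $k\le3$, and mark the variables on its path by a prime. Let $\mathcal A_\tau$ be the event that the $Z$-sequences of the two paths agree through time $\tau$ and, if $\tau<n$, differ at time $\tau+1$. We claim that
\begin{equation}\label{eq:mart}
\E\Big[\mathbf 1_{\mathcal A_\tau}\exp\Big(\sum_{i\le\tau}j_{k,i}(m')+\sum_{i>\tau+d}j_{4,i}(m')\Big)\Big]\le1.
\end{equation}
Reveal the codebook entries and the outputs one time at a time. Both histories at time $i$ are determined by what was revealed earlier. The quantity in (\ref{eq:mart}) is a product with one factor for each time. We check that each factor has conditional mean at most one whenever the earlier factors are nonzero.
\begin{itemize}
\item For $i\le\tau$ the factor is $\mathbf 1\{Z_i'=Z_i\}e^{j_{k,i}(m')}$, and the histories coincide. If $k=1$, the paths share $\Omega_i$ and $S_{2,i}$, while $S'_{1,i}$ is a fresh draw given $\Omega_i$. Averaging over it gives
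\[
\sum_{s_1}P(s_1|\Omega_i)\frac{P(Z_i,Y_i|\Omega_i,s_1,S_{2,i})}{P(Z_i,Y_i|\Omega_i,S_{2,i})}=1.
\]
For $k=2$ we average over $S'_{2,i}$ instead, and for $k=3$ over both strategies.
\item For $\tau<i\le\tau+d$ the factor is an indicator or the constant one.
\item For $i>\tau+d$ the factor is $e^{j_{4,i}(m')}$, and the histories differ. So $X_i'\sim P(x)$ is independent of $Y_i$ and of the past, and the factor has mean $\sum_xP(x)W(Y_i|x)/P(Y_i)=1$.
\end{itemize}
This proves (\ref{eq:mart}). By Markov's inequality and a sum over $\tau$, the pair $m'$ passes with probability at most $(n+1)e^{-\gamma_k}$. For type 4 the histories differ at all times, and the last item gives the bound $e^{-\gamma_4}$.

Together with (\ref{eq:nu}) and (\ref{eq:true}), these bounds show that the error probability, averaged over codebooks, is at most
\[
e^{-c}/2+64(n+1)\exp(-n\Delta'+d\ln\kappa+2t).
\]
Now $t\le3\kappa\sqrt{nc'}+2c'$, $c'\le3.1c$ and $\ln(n+1)\le\sqrt n$. Therefore
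\[
2t+d\ln\kappa+\ln\big(128(n+1)\big)+c\le12\kappa\sqrt{nc}+19c+\kappa d\le n\Delta'.
\]
The average error probability is thus at most $e^{-c}$, and some codebook does at least as well.\hfill$\blacksquare$

\section{A MAC in Which Look-Ahead Helps}\label{sec:loop}
We now prove Theorem \ref{thm:loop}. Outside Cases A, B and C we may assume by symmetry that $d_1=-d<0$ and $d_2\ge d$. Encoder 2 can then see Encoder 1's reaction to the very symbol that Encoder 2 is choosing.

Let $C_{12}=C_{21}=0$. Let $X_1=(A,B)\in\mathbb Z_4\times\{0,1\}$ with $Z_1=B$, and let $X_2\in\mathbb Z_4$ with $Z_2=X_2$. The output alphabet is the eight-element set
\[
\mathcal G=\{(a,x)\in\mathbb Z_4^2:\ x-a\in\{0,1\}\}.
\]
If $(A,X_2)\in\mathcal G$, then $Y=(A,X_2)$. Otherwise $Y$ is uniform on $\mathcal G$.

\textit{The pair $(\ln4,\ln2)$ is achievable:} Let the messages be $(a_1,\dots,a_{n-d})\in\mathbb Z_4^{n-d}$ and $(p_1,\dots,p_{n-d})\in\{0,1\}^{n-d}$. Let $\beta(a,p)$ be the unique $b\in\{0,1\}$ with $(a,p+2b)\in\mathcal G$. For $i\le n-d$ put
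\[
A_i=a_i,\qquad X_{2,i}=p_i+2B_{i+d},\qquad B_{i+d}=\beta(a_i,\,X_{2,i}\bmod2),
\]
and set all other symbols to zero. These maps have the form (\ref{eq:enc}). The parity of $X_{2,i}$ is $p_i$ whatever the value of $B_{i+d}$, so the solution is unique. It satisfies $(A_i,X_{2,i})\in\mathcal G$, and $Y_i$ reveals $(a_i,p_i)$ without error.

\textit{The pair $(\ln4,\ln2)$ is not in $\mathcal R$:} Suppose that it is. The fourth inequality of (\ref{eq:region}) forces $H(Y|X)=0$, so $(A,X_2)\in\mathcal G$ almost surely. Given $U=u$, the support of $(A,X_2)$ is then a rectangle inside $\mathcal G$. In such a rectangle $X_2$ takes at most two values, and if it takes two then $A$ takes only one.

The second inequality reads $\ln2\le H(X_2|U)$. So $X_2$ takes two values for every $u$, and $A$ is a function of $U$. The variable $B=V_1$ is also a function of $U$. The first inequality now gives $R_1\le H(B)\le\ln2$, a contradiction.

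By Theorem \ref{thm:fbl}(ii) the capacity region contains $\mathcal R$, so it is strictly larger.\hfill$\blacksquare$

\section{Conclusions and Future Work}\label{sec:conc}
In Cases A, B and C, the capacity region of the MAC with cooperation and partial cribbing depends only on which encoders see the current cribbed symbol. Further look-ahead, longer finite delays and a fixed positive error probability each change the best rates by at most $O(1/\sqrt n)$. For every other timing the formula fails on some channel.

Three questions are not resolved here. We have not determined the capacity region for the timings of Section \ref{sec:loop}. Theorem \ref{thm:fbl} gives the order of the second-order term, but not its coefficient. Finally, both proofs use the fact that an encoder knows what the other has observed of its input, so they do not cover noisy cribbing.

\appendices
\section{Proofs of Lemmas \ref{lem:rect}--\ref{lem:single}}\label{app:conv}
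\textit{Proof of Lemma \ref{lem:rect}:} Let $\pi$ be the law of $M$, and let $\pi_0$ be the product of its marginals. The chain rule for divergence gives
\[
I(M_1;M_2)=D(\pi\|\pi_0)\ge\sum_k\pi(K=k)\,D\big(\pi(\cdot|K=k)\,\|\,\pi_0(\cdot|K=k)\big).
\]
A product law conditioned on a rectangle is again a product law. So the divergence in the $k$th term is at least $I(M_1;M_2|K=k)$.\hfill$\blacksquare$

\textit{Proof of Lemma \ref{lem:wring}:} For a law $\pi$ of $M$, define
\[
\Phi(\pi)=I_\pi(M_1;M_2)-\delta H_\pi(M)=H_\pi(M_1)+H_\pi(M_2)-(1+\delta)H_\pi(M).
\]
Among all ways of writing the given law as a finite mixture $\sum_tp_t\pi_t$ with $p_t>0$, choose one that minimizes $\sum_tp_t\Phi(\pi_t)$. The minimum is attained because the convex hull of the graph of $\Phi$ is compact. Let $T$ be the mixing variable. Comparison with the trivial mixture gives
\[
I(M_1;M_2|T)-\delta H(M|T)\le I(M_1;M_2)-\delta H(M),
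\]
which is the first assertion.

For the second, fix a component $\pi=\pi_t$ and take expectations under it. It suffices to consider $\phi(M_1)$ and $\psi(M_2)$ of mean zero and variance one, with $\rho=\E\phi\psi\ge0$. Put $h=\phi+\psi$. For small $s$, the functions $\pi_\pm=\pi\cdot(1\pm sh)$ are probability laws whose average is $\pi$. Minimality therefore gives
\[
\Phi(\pi_+)+\Phi(\pi_-)\ge2\Phi(\pi).
\]
Taylor expansion gives $H_{\pi_+}(M)+H_{\pi_-}(M)-2H_\pi(M)=-s^2\E h^2+O(s^4)$. The same expansion holds for $M_l$, with $\E[h|M_l]$ in place of $h$. Letting $s\to0$ and then using the Cauchy--Schwarz inequality, we obtain
\[
(1+\delta)\E h^2\ge\E\big(\E[h|M_1]\big)^2+\E\big(\E[h|M_2]\big)^2
\ge(\E h\phi)^2+(\E h\psi)^2=2(1+\rho)^2.
\]
Since $\E h^2=2(1+\rho)$, it follows that $\rho\le\delta$.\hfill$\blacksquare$

\textit{Proof of Lemma \ref{lem:single}:} Let $G=U$ for the first three choices of $\Gamma$, and let $G$ be constant for the last. Write $s=P'(x|G)$ and $L=\ln(1/s)$. Then
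\begin{equation}\label{eq:s}
P(x|G)\le\sqrt s,\qquad|P(x|G)-s|\le\delta\sqrt s.
\end{equation}
For $G=U$ these follow from $P(x|u)\le\min\{P(x_1|u),P(x_2|u)\}$ and (\ref{eq:near}). For constant $G$, average over $u$ and use the concavity of the square root. In particular, letters with $s=0$ have probability zero under both laws and may be ignored.

The variable $\Gamma$ is a function of $(G,X)$ and determines $G$. Hence, at $X=x$,
\[
P'(y|\Gamma)\ge P'(x|\Gamma)W(y|x)\ge sW(y|x),
\]
so that $\ell(y)\le L$. Put $\varphi=\sum_yW(y|x)\ell(y)$. This is a divergence, so $0\le\varphi\le L$, and $\E_{P'}\varphi=I'(X;Y|\Gamma)$. By (\ref{eq:s}),
\begin{equation}\label{eq:first}
\E_P\varphi-\E_{P'}\varphi\le\delta\,\E\sum_xLe^{-L/2}\le\kappa\delta.
\end{equation}

Next use $\ln w\le w-1$ and
\begin{equation}\label{eq:taylor}
e^w\le1+w+\tfrac12w^2e^{[w]^+}
\end{equation}
to obtain
\[
\frac1\delta\ln\sum_yW(y|x)e^{\delta\ell(y)}
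\le\varphi+\frac\delta2\sum_yW(y|x)\ell(y)^2e^{\delta[\ell(y)]^+}
\le\varphi+\frac\delta2\big(1+L^2e^{L/4}\big).
\]
In the last step, the terms with $\ell\le0$ equal $P'(y|\Gamma)\ell^2e^{\ell}\le P'(y|\Gamma)$, and the other terms are bounded using $\ell\le L$ and $\delta\le1/4$. Finally, (\ref{eq:s}) gives
\[
\E_P\big[L^2e^{L/4}\big]\le\E\sum_xL^2e^{-L/4}\le64e^{-2}\kappa\le9\kappa.
\]
Together with (\ref{eq:first}), the total excess over $I'(X;Y|\Gamma)$ is at most $\kappa\delta+\frac\delta2(1+9\kappa)\le6\kappa\delta$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:mgf}}\label{app:ach}
Write $j=j_k$. Let $G$ be $(\Omega,S_2)$, $(\Omega,S_1)$, $\Omega$ or a constant for $k=1,2,3,4$, respectively. The denominator in $j$ is at least $P(X|G)W(Y|X)$, so $j\le-\ln P(X|G)$. Since $p\ln^2p\le1$ on $[0,1]$,
\[
\E\big[j^2\mathbf 1\{j\ge0\}\big]\le\E\sum_xP(x|G)\ln^2P(x|G)\le\kappa.
\]
Given $(\Omega,S_1,S_2)$, the denominator in $j$ sums over $y$ to at most one, so $\E e^{-j}\le1$. Also $w^2e^{w/2}\le3e^w$ for $w\ge0$. Hence $\E[j^2e^{-\lambda j}\mathbf 1\{j<0\}]\le3$. By (\ref{eq:taylor}),
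\[
\ln\E e^{-\lambda j}\le-\lambda\mu_k+\tfrac12\lambda^2(\kappa+3)\le-\lambda\mu_k+2\kappa\lambda^2,
\]
as required.\hfill$\blacksquare$

\end{document}
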